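# Thermal reconstruction and operator spreading in quantum many-body systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermal state can be rebuilt from two overlapping marginals, with an error that decays exponentially in the width of the overlap. What fixes the decay length, and what does it have to do with chaos? For spin chains at any inverse temperature $\beta$ we give an exact answer. The conditional mutual information decays at the same rate as the Laplace transform, at frequency $2\pi/\beta$, of the thermal weight that one evolving bond operator carries across the overlap. At low temperature the Markov length is therefore at most $\beta v/2\pi$ for any Lieb–Robinson velocity $v$, and this constant is optimal. With the path-counting velocity we prove the same bound for qubits on any graph and regions of any size, strengthening the recent global Markov theorem. For the Ising chain we show that the decay is never faster than exponential, even in the chaotic phase, and we find the Markov length of the integrable phase in closed form. A worst intermediate temperature for reconstruction, previously associated with chaos, also occurs in the gapped integrable phase.

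**Contents:** I. Introduction · II. Preliminaries · III. Results · IV. Discussion · Appendix

## I. Introduction

> The best possible knowledge of a whole does not necessarily include the best possible knowledge of all its parts. – E. Schrödinger [1]

The quantum marginal problem runs in the opposite direction: it starts from the parts and asks for the whole. Split a system into regions $A$, $B$, $C$, where $B$ has width $R$ and separates the other two. A rotated Petz map glues $\rho_{AB}$ to $\rho_{BC}$, with an error controlled by the conditional mutual information (CMI) [2, 3],
$$I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC).$$
When the CMI decays as $e^{-R/\xi}$, the scale $\xi$ is called the Markov length.

Qasim and Pollack [4] studied this reconstruction numerically for thermal states of an eight-site Ising chain. In the chaotic phase they found it worst at an intermediate temperature. In the integrable phase it deteriorated on cooling and did not recover.

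Upper bounds on the thermal CMI were obtained for chains [5, 6], for small regions [6–8] and at high temperature [9]. The strongest result we know is the global Markov theorem of Nishikawa and Kuwahara [10]. For $k$-local Hamiltonians with local dimension $d$ and one-site energy $g$, it states that
$$I(A:C|B)\le 2K\beta g\min(|\partial A|,|\partial C|)\,e^{-R/\xi},\qquad \xi=\frac{12K(1+\beta g)}{\pi},\quad K=2kd^k. \tag{1}$$
They report independent proofs by I. H. Kim and by T. H. Yang. We know those only through their account, so our quantitative comparisons are with (1).

These bounds do not determine the Markov length, and they cannot distinguish chaotic from integrable dynamics. Much less is known from below. Reference [6] reports numerical evidence that exponential decay is optimal, although the Belavkin–Staszewski variant of the CMI decays faster [11]. An exponential lower bound for a related quantity in purified Gibbs states appears in [12]. The length $\beta v/2\pi$ is familiar from conformal field theory [13] and holography [14], and the rate $2\pi/\beta$ from the bound on chaos [15]. We show that the connection with operator spreading is a theorem for lattice chains.

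### A. Summary of results

- For every chain and every temperature, the CMI and a Laplace transform of operator spreading have the same decay rate (Theorem 9). This gives $\xi\le\beta v/2\pi$ at low temperature, with the optimal constant.
- For qubits on any graph we prove a global Markov bound with $\xi=\max\{1/\mu,\beta v/2\pi\}$, where $\mu,v$ are the path-counting Lieb–Robinson constants (Theorem 7). For the chaotic chain of [4], Eq. (1) gives $\xi\approx61+193\beta$ and ours gives $\xi\le\max\{0.4,\,0.55\beta\}$.
- For the Ising chain we prove an exponential lower bound at all fields and compute $\xi$ exactly in the integrable phase. In the integrable paramagnet the worst temperature is $\beta=\Theta(\sqrt R)$, where the CMI is $e^{-\Theta(\sqrt R)}$ (Theorem 11).

Section II collects the tools, Section III presents the results, and Section IV discusses their limits. The Ising computations are in the Appendix.

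## II. Preliminaries

All systems are finite dimensional and logarithms are natural. We write $\rho=e^{-\beta H}/Z$ and $X(s)=e^{isH}Xe^{-isH}$. The operator norm is $\|\cdot\|$, and the fidelity is $\mathsf F(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1$.

### A. Marginals, Markovianity and Petz recovery

Let $H=H_{AB}+H_{BC}$. Call faithful states $\omega_{AB},\omega_{BC}$ *consistent* if they share the marginal $\omega_B$. They need not come from a global state. The rotated Petz map glues them into the state
$$\tilde\omega_t=\Xi_t\Xi_t^\dagger,\qquad \Xi_t=\omega_{AB}^{z}\,\omega_B^{-z}\,\omega_{BC}^{z},\qquad z=\tfrac12+it .$$
Their Markov free energy [16], measured from the true free energy, is
$$\Phi(\omega)=\beta\operatorname{Tr}\omega_{AB}H_{AB}+\beta\operatorname{Tr}\omega_{BC}H_{BC}-S(\omega_{AB})-S(\omega_{BC})+S(\omega_B)+\log Z .$$
For the marginals of $\rho$ we have $\Phi=-I(A:C|B)$.

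**Definition 1 (Ordered norm [10]).** $\nu(W)$ is the infimum of $\sum_a\|Y_a\|\|X_a\|$ over decompositions $W=\sum_aY_aX_a$ with $Y_a$ on $BC$ and $X_a$ on $AB$.

We have $\nu(W)\ge\|W\|$. The norm is unchanged by unitaries on $BC$ acting from the left, by unitaries on $AB$ acting from the right, and by unitaries on $A$ acting from the left.

In the next lemma, parts (a) and (b) follow [10], and part (c) is standard in recoverability theory [3].

**Lemma 2.** The entire function $F(z)=\operatorname{Tr}[\omega_{AB}^z\omega_B^{-z}\omega_{BC}^z\rho^{1-z}]$ is bounded on vertical strips and satisfies

(a) $F(1)=1$ and $F'(1)=\Phi(\omega)$;

(b) $|F(1+it)|\le\nu(e^{i\beta tH})$;

(c) $|F(\frac12+it)|\le\mathsf F(\rho,\tilde\omega_t)\le1$.

*Proof.* $F$ is a finite sum of exponentials with real exponents. The operator $\omega_{AB}\omega_B^{-1}\omega_{BC}$ has partial traces $\omega_{AB}$ and $\omega_{BC}$. Differentiating and using $-\log\rho=\beta H_{AB}+\beta H_{BC}+\log Z$ gives (a).

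For (b), take $X$ on $AB$ and $G$ on $B$. Then
$$\big|\operatorname{Tr}[G\operatorname{Tr}_A(X\omega_{AB})\,\omega_B^{-1/2}]\big|\le\|\omega_{AB}^{1/2}\omega_B^{-1/2}G\|_2\,\|X\omega_{AB}^{1/2}\|_2\le\|G\|_2\|X\| .$$
Hence $\|\operatorname{Tr}_A(X\omega_{AB})\omega_B^{-1/2}\|_2\le\|X\|$, and likewise $\|\omega_B^{-1/2}\operatorname{Tr}_C(\omega_{BC}Y)\|_2\le\|Y\|$. At $z=1+it$, a term $YX$ of $e^{i\beta tH}$ contributes, up to a phase,
$$\operatorname{Tr}[\operatorname{Tr}_A(X\omega_{AB}^z)\,\omega_B^{-z}\operatorname{Tr}_C(\omega_{BC}^zY)].$$
Imaginary powers are unitary, so this has modulus at most $\|X\|\|Y\|$.

Finally, $|F(\frac12+it)|\le\|\rho^{1/2}\Xi_t\|_1=\mathsf F(\rho,\tilde\omega_t)$. ∎

We also use the Poisson formula for a vertical strip of width $\frac12$. At the real point a distance $x$ from one edge, the kernels of the near and far edges are
$$P^{-}_x(t)=\frac{\sin2\pi x}{\cosh2\pi t-\cos2\pi x},\qquad P^{+}_x(t)=\frac{\sin2\pi x}{\cosh2\pi t+\cos2\pi x}. \tag{2}$$
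The Poisson integral reproduces bounded harmonic functions and dominates $\log|F|$.

### B. Operator spreading and spin chains

For Hermitian $X$, define its *leakage* out of $AB$ by
$$\mathcal E(X)^2=\min_{Y=Y^\dagger\text{ on }AB}\operatorname{Tr}\rho\,(X-Y)^2 .$$
This is the thermal mean-square error of the best estimate of $X$ on $AB$. For $O$ on $C$, subtracting the minimizer inside the commutator gives
$$|\operatorname{Tr}\rho[X,O]|\le2\|O\|\mathcal E(X),\qquad \|[X,O]\rho^{1/2}\|_2\le(\|O\|+\|\rho^{-1/2}O\rho^{1/2}\|)\,\mathcal E(X). \tag{3}$$
Thus $\mathcal E(X(s))$ controls both linear response and out-of-time-order correlators.

A *chain* is an interaction on $\mathbb Z$ with on-site and nearest-neighbour terms of norm at most $J$. Any finite range reduces to this case by grouping sites. We consider finite open segments, split into consecutive intervals $A,B,C$ with $|B|=R$. Let $V$ be the term joining $A$ to $B$, and put
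$$\mathcal S=\int_{-\infty}^{\infty}e^{-2\pi|s|/\beta}\,\mathcal E(V(s))^2\,ds .$$

**Definition 3 (Markov length).** Let $I_R$ and $\mathcal S_R$ be the suprema of $I(A:C|B)$ and $\mathcal S$ over all segments and splittings with $|B|=R$. Then $1/\xi_M=\liminf_{R\to\infty}(-R^{-1}\log I_R)$.

**Theorem 4 (Araki [17]; see also [18]).** Let $H_0$ be $H$ with one bond term removed. For real $x$ and $K>0$ there is a constant $c=c(x,K,J)$ such that

(a) $\|e^{-xH}Xe^{xH}\|\le c\|X\|$ for $X$ on two adjacent sites;

(b) $e^{-xH}e^{xH_0}$ and its inverse have norm at most $c$;

(c) if the removed term is $V$, then $e^{-xH}e^{xH_0}$ is within $ce^{-KR}$ of an operator on $AB$.

Removing a bond changes $\log Z$ by at most $\beta J$. By (b), it therefore changes $\rho$ by at most a constant factor in the operator order.

The model of [4] is
$$H=\alpha\sum_j\sigma^z_j\sigma^z_{j+1}+h_z\sum_j\sigma^z_j+J_x\sum_j\sigma^x_j , \tag{4}$$
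with chaotic parameters $\alpha=1$, $J_x=1.05$, $h_z=-0.5$. It is integrable at $h_z=0$.

## III. Results

We begin with a bound valid in any dimension, then determine the decay rate for chains, and finally specialize to (4).

### A. Reconstruction in any dimension

**Lemma 5.** Every consistent pair satisfies
$$-\Phi(\omega)+\pi\int\frac{-\log\mathsf F(\rho,\tilde\omega_t)}{\cosh^2\pi t}\,dt\;\le\;\delta:=\pi\int\frac{\log\nu(e^{i\beta tH})}{\sinh^2\pi t}\,dt . \tag{5}$$
In particular, $I(A:C|B)\le\delta$.

*Proof.* Apply (2) to $\log|F|$ on $\frac12\le\operatorname{Re}z\le1$, at $z=1-x$. With $\theta=\frac12\sin2\pi x$ we have $P_x^-\le\theta/\sinh^2\pi t$ and $P_x^+\ge\theta/\cosh^2\pi t$. Since $\log\nu\ge0\ge\log\mathsf F$, Lemma 2 gives
$$\log|F(1-x)|\le\theta\int\Big[\frac{\log\nu(e^{i\beta tH})}{\sinh^2\pi t}+\frac{\log\mathsf F(\rho,\tilde\omega_t)}{\cosh^2\pi t}\Big]dt .$$
The left side is $-x\Phi(\omega)+O(x^2)$. Divide by $x$ and let $x\to0$. ∎

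Reference [10] uses the whole unit strip and obtains the kernel $\pi/[4\sinh^2(\pi t/2)]$. Ours is smaller by the factor $\cosh^2(\pi t/2)$, so it decays twice as fast.

To bound $\nu$, write a qubit Hamiltonian as a sum of Pauli strings, $H=\sum_\gamma J_\gamma P_\gamma$. Write $\gamma\sim\gamma'$ when $P_\gamma$ and $P_{\gamma'}$ anticommute. Let $\mathcal A$ be the set of terms meeting both $A$ and its complement, let $\mathcal C$ be the set of terms meeting $C$, and put $J_\partial=\sum_{\gamma\in\mathcal A}|J_\gamma|$.

Choose a function $\ell(\gamma)\ge0$ that vanishes on $\mathcal C$ and is at least $R>0$ on $\mathcal A$, for example the distance to $C$. Choose $\mu,v>0$ such that
$$2\sum_{\gamma'\sim\gamma}|J_{\gamma'}|\,e^{\mu(\ell(\gamma)-\ell(\gamma'))}\le\mu v\qquad\text{for all }\gamma\notin\mathcal C. \tag{6}$$
Under this condition, path counting on the commutativity graph gives a Lieb–Robinson bound with velocity $v$ [19]. The next lemma sharpens the transport estimate of [10] by showing that $\nu$ obeys the same velocity.

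**Lemma 6.** For $T\ge0$,
$$\log\nu(e^{\pm iTH})\le J_\partial\int_0^T\bar w(s)\,ds,\qquad\bar w(s)=\min\{2,\;e^{-\mu R}(e^{\mu vs}-1)\}.$$

*Proof.* Multiply the couplings in $\mathcal A$ by $\lambda\in[0,1]$. Call a time-dependent Hamiltonian *admissible* if it is obtained from the result by piecewise constant sign changes of individual terms. Let $N(\lambda)$ be the supremum of $\nu$ over admissible evolutions on $[0,T]$. At $\lambda=0$ the region $A$ decouples, so $N(0)=1$.

Conjugation by a Pauli string preserves admissibility, and left multiplication by a Pauli string preserves $\nu$. Hence an admissible evolution with a Pauli string inserted at any time still has $\nu\le N(\lambda)$.

Fix an admissible $H(s)=\sum_\gamma c_\gamma(s)P_\gamma$ with evolution $U(s)$. Let $U_0(s)$ be the evolution with the terms in $\mathcal C$ deleted. For $\gamma\notin\mathcal C$ put $X_\gamma=U_0^\dagger P_\gamma U_0$, a Hermitian unitary on $AB$. For $\gamma\in\mathcal C$ put $X_\gamma=0$. Define
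$$D_\gamma(s)=P_\gamma U(s)-U(s)X_\gamma(s),\qquad w_\gamma(s)=N(\lambda)^{-1}\sup_L\nu(LD_\gamma(s)),$$
where $L$ ranges over admissible propagators from $s$ to $T$. The functions $w_\gamma$ are continuous. By the previous paragraph $w_\gamma\le2$, and $w_\gamma\le1$ on $\mathcal C$.

Now let $\gamma\notin\mathcal C$, and put $H^\gamma=P_\gamma H(s)P_\gamma=H(s)-2\sum_{\gamma'\sim\gamma}c_{\gamma'}P_{\gamma'}$. Using $\dot X_\gamma=2i\sum_{\gamma'\sim\gamma}c_{\gamma'}X_{\gamma'}X_\gamma$, we find
$$\dot D_\gamma=-iH^\gamma D_\gamma+2i\sum_{\gamma'\sim\gamma}c_{\gamma'}D_{\gamma'}X_\gamma,\qquad D_\gamma(0)=0 .$$
Solve this by Duhamel's formula. The propagator of $H^\gamma$ is admissible and can be absorbed into $L$. The factor $X_\gamma$ on the right does not change $\nu$. Therefore
$$w_\gamma(s)\le2\sum_{\gamma'\sim\gamma}|J_{\gamma'}|\int_0^sw_{\gamma'}(s')\,ds' . \tag{7}$$
By (6), the function $W=\max_\gamma e^{\mu\ell(\gamma)}w_\gamma$ obeys $W(s)\le1+\mu v\int_0^sW$, so $W(s)\le e^{\mu vs}$. Substituting back into (7) gives $w_\gamma\le\bar w$ on $\mathcal A$.

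Finally, increase $\lambda$ by $h$ with the signs $\epsilon_\gamma(s)$ held fixed. The evolution becomes
$$U(T)e^{-ih\mathcal X}-ih\sum_{\gamma\in\mathcal A}J_\gamma\int_0^T\epsilon_\gamma(s)\,U(T)U(s)^\dagger D_\gamma(s)\,ds+O(h^2).$$
Here $\mathcal X=\sum_{\gamma\in\mathcal A}J_\gamma\int_0^T\epsilon_\gamma X_\gamma\,ds$ is Hermitian on $AB$, and the error is uniform in $\lambda$ and the signs. Thus
$$N(\lambda+h)\le N(\lambda)\Big(1+hJ_\partial\int_0^T\bar w\Big)+O(h^2).$$
Iterate with $h=1/n$ and let $n\to\infty$. Both $H$ and $-H$ are admissible at $\lambda=1$. ∎

**Theorem 7.** Assume (6) and put $\xi=\max\{1/\mu,\ \beta v/2\pi\}$. For $R\ge\xi$,
$$I(A:C|B)\le\delta\le\beta J_\partial\,(3+\mu R)\,e^{-R/\xi}. \tag{8}$$

*Proof.* Put $a=2\pi/\beta$. Inserting Lemma 6 into (5) and exchanging the integrals gives
$$\delta\le4J_\partial\int_0^\infty\frac{\bar w(s)}{e^{as}-1}\,ds .$$
We have $(e^{\mu vs}-1)/(e^{as}-1)\le(\mu v/a)\max\{1,e^{(\mu v-a)s}\}$. So the integral over $[0,R/v]$ is at most $(\mu R/a)e^{-R/\xi}$.

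The rest of the integral is at most $-(2/a)\log(1-e^{-aR/v})$. Since $aR/v\ge R/\xi\ge1$, this is at most $(3.2/a)e^{-R/\xi}$. Adding the two parts proves (8). ∎

By (5), any consistent pair with $\Phi(\omega)\le\epsilon$ glues to $\rho$ with rotation-averaged $-\log\mathsf F^2$ at most $\delta+\epsilon$. No promise that the pair has a global extension is needed.

For the model (4), let $\ell$ be the distance from the centre of a term to the bond between $B$ and $C$, set to zero on $\mathcal C$. Then (6) holds with
$$\mu v=\max\{4|J_x|\cosh\tfrac\mu2,\ 4|\alpha|\cosh\tfrac\mu2+2|h_z|\}.$$
At the chaotic parameters, $\mu=5/2$ gives $v<3.43$, which is the bound quoted in the introduction.

### B. Operator spreading determines the Markov length

We first show that spreading obstructs reconstruction. This holds for any Hamiltonian and any geometry.

**Lemma 8.** For nonzero Hermitian $X$ on $A$, put $\kappa_X=\|\rho^{1/2}X\rho^{-1/2}\|$. Then
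$$I(A:C|B)\ge\frac{\pi}{2\beta\kappa_X^2}\int_{-\infty}^\infty e^{-2\pi|s|/\beta}\,\mathcal E(X(s))^2\,ds . \tag{9}$$

*Proof.* Form $F$ from the marginals of $\rho$. Then $F(0)=1$ and $F'(0)=-I(A:C|B)$. With $u=\rho^{it}\rho_{BC}^{-it}$ and $\tilde u=\rho_{AB}^{it}\rho_B^{-it}$,
$$d_t^2:=\|\rho^{1/2}(u-\tilde u)\|_2^2=2-2\operatorname{Re}F(it).$$
The function $1-\operatorname{Re}F$ is harmonic, and by Lemma 2(c) it is nonnegative on $\operatorname{Re}z=\frac12$. Apply (2) on $0\le\operatorname{Re}z\le\frac12$, drop the far edge, divide by $x$ and use Fatou's lemma:
$$I(A:C|B)\ge\frac\pi2\int\frac{d_t^2}{\sinh^2\pi t}\,dt\ge2\pi\int e^{-2\pi|t|}d_t^2\,dt . \tag{10}$$
This use of the Poisson formula follows Yang [20].

Since $X$ acts on $A$, we have $uXu^\dagger=X(-\beta t)$, while $\tilde uX\tilde u^\dagger$ is Hermitian on $AB$. Their difference is
$$(u-\tilde u)X\tilde u^\dagger+X(-\beta t)(\tilde u-u)\tilde u^\dagger .$$
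Multiply on the left by $\rho^{1/2}$ and take the 2-norm. The first term is at most $\|X\|d_t$. The second is at most $\kappa_Xd_t$, because $\|\rho^{1/2}X(-\beta t)\rho^{-1/2}\|=\kappa_X$. Also $\|X\|\le\kappa_X$, as $\|X\|$ is the spectral radius of $\rho^{1/2}X\rho^{-1/2}$. Hence $\mathcal E(X(-\beta t))\le2\kappa_Xd_t$, and (10) gives (9). ∎

For chains, spreading is the only obstruction.

**Theorem 9.** For every chain, $\beta>0$ and $\epsilon\in(0,1]$, there is a constant $c=c(\beta,J,\epsilon)$ such that for all $R\ge2$,
$$\mathcal S_R\le c\,I_{R-1},\qquad I_R\le c\,\big(e^{\epsilon R}\mathcal S_R+e^{-R/\epsilon}\big). \tag{11}$$
Consequently
$$\frac1{\xi_M}=\liminf_{R\to\infty}\Big(-\frac1R\log\mathcal S_R\Big). \tag{12}$$

*Proof.* For the first inequality, move the first site of $B$ into $A$ and apply Lemma 8 with $X=V$. The union $AB$ is unchanged, and Theorem 4(a) bounds $\kappa_V$.

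The second inequality starts from Yang's comparison with a cut Hamiltonian [8]. We must use the thermal norm throughout and avoid any loss in the exponent. Below, $c$ denotes constants independent of the segment and the splitting.

*Step 1: a variational formula.* Let $\rho_0$ be the Gibbs state of $H_0=H-V$. It is a product across $A|BC$, so
$$\Gamma:=D(\rho\|\rho_0)-D(\rho_{AB}\|\rho_{0,AB})=I(A:C|B)+D(\rho_{BC}\|\rho_{0,BC})-D(\rho_B\|\rho_{0,B}).$$
By data processing, $\Gamma\ge I(A:C|B)$.

Put $\Delta(Y)=\rho Y\rho_0^{-1}$. For $\lambda>0$, the quadratic functional
$$Q_\lambda(Y)=\|\rho^{1/2}(1-Y)\|_2^2+\lambda\|Y\rho_0^{1/2}\|_2^2$$
is minimized by $Y_\lambda=\Delta(\Delta+\lambda)^{-1}(1)$. Evaluating it in the eigenbases of $\rho$ and $\rho_0$ gives Kosaki's formula [21],
$$D(\rho\|\rho_0)=\int_0^\infty\Big[\frac{\lambda}{1+\lambda}-\min Q_\lambda\Big]\frac{d\lambda}\lambda .$$
Restricting $Y$ to $AB$ gives the same formula for the marginals. Subtracting,
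$$\Gamma=\int_0^\infty\min_{Y\text{ on }AB}\|Y_\lambda-Y\|_\lambda^2\,\frac{d\lambda}\lambda,\qquad\|W\|_\lambda^2=\|\rho^{1/2}W\|_2^2+\lambda\|W\rho_0^{1/2}\|_2^2. \tag{13}$$
We split the integral at $\lambda_0=e^{\epsilon R/2}$, and fix $K=\epsilon+1/\epsilon$ and an integer $k\ge\epsilon^{-2}$.

*Step 2: large $\lambda$.* Expand
$$Y_\lambda=\sum_{n=1}^k(-1)^{n-1}\lambda^{-n}\rho^n\rho_0^{-n}+(-\lambda)^{-k}\frac{\Delta^{k+1}}{\Delta+\lambda}(1).$$
In the same eigenbases, the squared $\lambda$-norm of the last term is at most $\lambda^{-2k-1}\|\rho^{k+1}\rho_0^{-k-1}\|^2\le c\lambda^{-2k-1}$.

By Theorem 4(c), each $\rho^n\rho_0^{-n}$ is within $ce^{-KR}$ of an operator on $AB$. Making these replacements costs at most $ce^{-2KR}/\lambda$ in squared $\lambda$-norm. So the range $\lambda>\lambda_0$ contributes at most $ce^{-R/\epsilon}$ to (13).

*Step 3: the remaining $\lambda$.* Put $\|W\|_*^2=\operatorname{Tr}\rho(W^\dagger W+WW^\dagger)$. Let $\tau_{AB}\otimes\tau_C$ be the Gibbs state with the bond between $B$ and $C$ removed, and put $\Pi W=\operatorname{Tr}_C(\tau_CW)$. The map $\Pi$ is the orthogonal projection onto operators on $AB$ for the $*$-norm of that product state. That state is comparable to $\rho$, so
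$$\|W-\Pi W\|_*\le c\,\|W-Y\|_*\qquad\text{for every }Y\text{ on }AB. \tag{14}$$

The identity $\int_{\mathbb R}\sin(ty)/\sinh(\pi t)\,dt=\tanh(y/2)$ gives
$$Y_\lambda-\frac1{1+\lambda}=\frac1{2i}\int\lambda^{-it}\,\frac{\rho^{it}\rho_0^{-it}-1}{\sinh\pi t}\,dt .$$
Up to a phase, $\rho^{it}\rho_0^{-it}=U(\beta t)$, where $U(s)=e^{-isH}e^{isH_0}$. Take $Y=\Pi Y_\lambda$ in (13), and note that $\|W\|_\lambda^2\le c\lambda_0\|W\|_*^2$ for $\lambda\le\lambda_0$. Plancherel's theorem in $\log\lambda$ then bounds this part of (13) by
$$c\lambda_0\int\frac{\|(1-\Pi)U(\beta t)\|_*^2}{\sinh^2\pi t}\,dt . \tag{15}$$

*Step 4: from $U$ to the leakage.* We have $\dot U=-iV(-s)U$. Let $\hat V(s)$ on $AB$ attain the minimum in $\mathcal E(V(-s))$, and put $E(s)=V(-s)-\hat V(s)$. Let $\hat U(s)$ be the unitary on $AB$ generated by $\hat V(s)$. Duhamel's formula has two forms:
$$U(s)-\hat U(s)=-i\int_0^sU(s)U(s')^\dagger E(s')\hat U(s')\,ds'=-i\int_0^s\hat U(s)\hat U(s')^\dagger E(s')U(s')\,ds' .$$

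Each of $\rho$ and $\rho_0$ is invariant under its own evolution, and $c^{-1}\rho\le\rho_0\le c\rho$. So conjugating $\rho$ by $U(s')$, or by the adjoint of $U(s)U(s')^\dagger$, gives an operator at most $c^2\rho$, uniformly in time.

Use the first form to bound $\|\rho^{1/2}(U-\hat U)\|_2$ and the second to bound $\|(U-\hat U)\rho^{1/2}\|_2$. With (14) and Cauchy–Schwarz,
$$\|(1-\Pi)U(s)\|_*^2\le c\,|s|\,\Big|\int_0^s\mathcal E(V(-s'))^2ds'\Big| .$$

For $y>0$,
$$\int_y^\infty\frac{t\,dt}{\sinh^2\pi t}\le c\,(1+y+|\log y|)\,e^{-2\pi y}.$$
Exchange the integrals in (15) and set $y=|s'|/\beta$. On $e^{-2KR}\le y\le KR$, the factor in brackets is $O(R)$. Elsewhere use $\mathcal E\le J$, which contributes at most $ce^{-KR}$. Thus (15) is at most $c\lambda_0(R\,\mathcal S+e^{-KR})$.

Together with Step 2 this proves (11). Letting $\epsilon\to0$ gives (12). ∎

**Corollary 10.** (a) If $\mathcal E(V(s))\le c\,e^{-\mu(R-v|s|)}$ uniformly, then $\xi_M\le\max\{1/(2\mu),\ \beta v/2\pi\}$.

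(b) If for every $R$ some splitting has $\mathcal E(V(s))\ge e^{-o(R)}$ at a time $|s|\le R/v_B$, then $\xi_M\ge\beta v_B/2\pi$.

*Proof.* For (a), split the integral $\mathcal S$ at $|s|=R/v$ and use $\mathcal E\le J$ beyond that time. This gives $\mathcal S_R\le cR\max\{e^{-2\mu R},e^{-2\pi R/\beta v}\}$.

For (b), $\mathcal E(V(s))$ is Lipschitz in $s$ with constant $\|[H,V]\|=O(J^2)$. The lower bound therefore persists, up to a factor of two, on an interval of length $e^{-o(R)}$. In both cases apply (12). ∎

Any Lieb–Robinson bound supplies the hypothesis of (a), but a bound valid only in the thermal state is enough. Part (b) applies to a chaotic front with butterfly velocity $v_B$. If that front also satisfies (a) with $v=v_B$ and $\mu\ge\pi/\beta v_B$, then $\xi_M=\beta v_B/2\pi$ exactly.

### C. Thermal reconstruction in the Ising chain

We state the results here and prove them in the Appendix.

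**Theorem 11.** Consider (4) with $\alpha\ne0$ and $J_x\ne0$.

(i) For every $h_z$ and every $\beta>0$, we have $0<\xi_M<\infty$.

(ii) Let $h_z=0$. Put $m=\min(|\alpha|,|J_x|)$, $M=\max(|\alpha|,|J_x|)$ and $\eta=\pi/\beta$. Then $\xi_M=1/(2\kappa)$, where
$$\begin{cases}\sinh\kappa=\dfrac{\eta}{2m}&\text{if }\eta^2\le4(M^2-m^2),\\[2ex]\cosh\kappa=\dfrac{\eta^2+4m^2+4M^2}{8mM}&\text{otherwise.}\end{cases} \tag{16}$$

(iii) Let $h_z=0$ and $|J_x|>|\alpha|$. Then $\sup_\beta I_R(\beta)=e^{-\Theta(\sqrt R)}$ as $R\to\infty$. Every $\beta$ that attains at least half of this supremum is $\Theta(\sqrt R)$.

Part (i) covers the chaotic parameters, so the exponential form of the upper bounds cannot be improved there.

At low temperature, part (ii) gives $\xi_M\sim\beta(2m)/2\pi$. Every $v>2m$ is a Lieb–Robinson velocity for the bond operator, by (17) below. Hence the constant $2\pi$ in Corollary 10(a) is optimal. Stacking decoupled copies of the chain shows that linear dependence on the boundary size, and of $\xi$ on $\beta$, is unavoidable in every dimension.

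Part (iii) shows that a worst intermediate temperature does not require chaos. The couplings of [4] at $h_z=0$ fall under (iii), but their gap is only $0.1$. This suggests that the plateau seen there on eight sites reflects the nearby critical point.

## IV. Discussion

For chains, Eq. (12) identifies the static decay rate of the CMI with a dynamical one. Chaos enters through the way a local operator spreads, and late times are discounted at the rate $2\pi/\beta$. Conversely, Lemma 8 and Eq. (3) turn a bound on the CMI into a bound on integrated out-of-time-order correlators.

Several questions remain open. Beyond one dimension we have the two bounds (8) and (9) but no equality, because Theorem 4 is not available there. In particular, we do not know whether the path-counting velocity in (8) can be replaced by the true one.

In the chaotic phase we have reduced $\xi_M$ to operator spreading and bounded it on both sides, but we have not computed it. The $\sqrt R$ law is proved only for the integrable paramagnet. Finally, Lemma 5 controls the Petz map averaged over rotations, and we have not determined the sharp rate for the unrotated map used in [4].

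## Appendix

### A. Proof of Theorem 11(i)

Finiteness follows from Theorem 7. For positivity, conjugate by $\prod_j\sigma^z_j$ if necessary, so that $J_x<0$.

We use the path representation of the Gibbs state [22]. Imaginary-time correlations of the $\sigma_j^z$ are those of periodic paths $n_j:[0,\beta)\to\{\pm1\}$, with law proportional to
$$\exp\Big(-\alpha\sum_j\langle n_j,n_{j+1}\rangle\Big)\prod_jdp(n_j),\qquad\langle n,n'\rangle=\int_0^\beta nn'\,d\tau .$$
Here $p$ is the law of a periodic spin-flip process of rate $|J_x|$, reweighted by $e^{-h_z\int n}$. Put $a=2\pi/\beta$ and $f(n)=\int_0^\beta e^{ia\tau}n(\tau)\,d\tau$.

Let $x$ be the last site of $A$, and choose $y\in C$ so that $r=y-x\in\{R+1,R+2\}$ is even. Then
$$\mathbb E\,f(n_x)\overline{f(n_y)}=\beta\int_0^\beta e^{ia\tau}\operatorname{Tr}[\rho\,\sigma^z_x(-i\tau)\sigma^z_y]\,d\tau=i\beta\int_0^\infty e^{-as}\operatorname{Tr}\rho[\sigma_x^z(s),\sigma_y^z]\,ds .$$
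Indeed, in the energy eigenbasis, with Gibbs weights $\rho_j$, the last two expressions both equal
$$\beta\sum_{j,k}\frac{(\rho_k-\rho_j)(\sigma_x^z)_{jk}(\sigma_y^z)_{kj}}{ia+E_j-E_k}.$$
By (3), Cauchy–Schwarz, Lemma 8 and Theorem 4(a),
$$\big|\mathbb E\,f(n_x)\overline{f(n_y)}\big|^2\le c\,I_R .$$

Let $\mathsf T$ be the operator on $L^2(p)$ with kernel $e^{-\alpha\langle n,n'\rangle}$. The kernel is symmetric, bounded and bounded away from zero. By the Perron–Frobenius–Jentzsch theorem, $\mathsf T$ has a simple, strictly dominant eigenvalue $\lambda_*$ with normalized eigenfunction $\Omega>0$.

As both ends of the segment recede, the correlation tends to $\|(\mathsf T/\lambda_*)^{r/2}f\Omega\|^2$. By Jensen's inequality this is at least $\|f\Omega\|^2q^r$, where
$$q=\frac{\|\mathsf Tf\Omega\|}{\lambda_*\|f\Omega\|}.$$
The denominator is nonzero, because $f\ne0$ on paths with exactly two flips. It remains to show that $q>0$.

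Suppose $\mathsf Tg=0$ for $g=f\Omega$. The measure $p$ is equivalent to its image under $n\mapsto-n$. So, for either sign of $\alpha$, we have $\int e^{|\alpha|\langle n,n'\rangle}g(n')\,dp(n')=0$ almost everywhere. Integrating against $\bar g$ gives
$$0=\sum_{k\ge0}\frac{|\alpha|^k}{k!}\Big\|\int n^{\otimes k}g(n)\,dp(n)\Big\|^2 .$$
The term $k=1$ must therefore vanish. Pairing it with $e^{-ia\tau}$ gives $\int|f|^2\Omega\,dp=0$, a contradiction. Hence $I_R\ge c'q^{2R}$ with $c',q>0$. ∎

### B. Proof of Theorem 11(ii)

Number the sites $1,\dots,L$, and define Majorana operators
$$\chi_{2j-1}=\Big(\prod_{i<j}\sigma_i^x\Big)\sigma_j^z,\qquad\chi_{2j}=\Big(\prod_{i<j}\sigma_i^x\Big)\sigma_j^y .$$
Then $\sigma_j^x=i\chi_{2j-1}\chi_{2j}$ and $\sigma_j^z\sigma_{j+1}^z=i\chi_{2j}\chi_{2j+1}$. Hence $\chi_n(s)=\sum_yG_{ny}(s)\chi_y$ with $G$ real orthogonal.

Up to diagonal phases, $G(s)=e^{-is\mathsf H}$. Here $\mathsf H$ is tridiagonal, with zero diagonal and off-diagonal entries $2|J_x|,2|\alpha|,2|J_x|,\dots$ Put $g_n(s)^2=\sum_yG_{ny}(s)^2$, summed over the Majoranas of $C$.

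*Upper bound.* The operator $\chi_n(s)$ is within $g_n(s)$ of a contraction on $AB$. If $j$ is the last site of $A$, it follows that $\mathcal E(V(s))\le|\alpha|(g_{2j}+g_{2j+1})$.

Following Combes and Thomas [23], conjugate $\mathsf H$ by a diagonal weight that grows by $e^{\mu_1}$ across $J_x$ bonds and by $e^{\mu_2}$ across $\alpha$ bonds, with $\mu_1,\mu_2\ge0$. The anti-Hermitian part of the result has norm at most $b=2|J_x|\sinh\mu_1+2|\alpha|\sinh\mu_2$. Thus
$$g_{2j}(s),\ g_{2j+1}(s)\le e^{b|s|-(\mu_1+\mu_2)R}. \tag{17}$$

We can arrange $b=\eta$ and $\mu_1+\mu_2=\kappa$. In the first case of (16), put all of $\kappa$ on the weaker bond. In the second case, impose $|J_x|\cosh\mu_1=|\alpha|\cosh\mu_2$. Then $b$ takes every value from $2\sqrt{M^2-m^2}$ upward, and
$$b^2=8mM\cosh(\mu_1+\mu_2)-4(m^2+M^2).$$
Corollary 10(a), with $\mu=\kappa$ and $v=\eta/\kappa$, now gives $\xi_M\le1/(2\kappa)$.

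*Lower bound.* Take $A=\{1\}$ and $X=\sigma_1^z=\chi_1$. For complex coefficients, $\|\sum_y c_y\chi_y\|\le\sqrt2\,\|c\|_2$. Since $\|\mathsf H\|\le2(m+M)$, we get $\kappa_X^2\le2e^{2\beta(m+M)}$.

The state $\rho$ commutes with the parity $\prod_j\sigma_j^x$, so the minimizer $Y$ in $\mathcal E(\chi_1(s))$ is odd. It therefore anticommutes with the Majoranas of $C$. When $g_1>0$, put $\chi=g_1^{-1}\sum_{y\in C}G_{1y}\chi_y$, which has norm one. Then $\{\chi_1(s)-Y,\chi\}=2g_1$, and taking the thermal expectation gives $\mathcal E(\chi_1(s))\ge g_1(s)$.

Keep only the term $y=2R+3$ in $g_1$ and let $L\to\infty$. For $\varepsilon=E+i\eta$, the odd components of the first column of $(\mathsf H-\varepsilon)^{-1}$ obey a two-step recurrence. Square summability forces
$$(\mathsf H-\varepsilon)^{-1}_{2j+1,1}=\zeta^j\phi(\varepsilon),\qquad\phi(\varepsilon)=(\mathsf H-\varepsilon)^{-1}_{11},$$
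where $\zeta$ is the root with $|\zeta|<1$ of
$$\varepsilon^2=4(m^2+M^2)+4mM(\zeta+\zeta^{-1}). \tag{18}$$
Moreover, $|\phi|\ge\operatorname{Im}\phi\ge\eta/(|\varepsilon|+\|\mathsf H\|)^2$. Lemma 8 and Plancherel's theorem give
$$I_R\ge\frac{e^{-2\beta(m+M)}}{8\beta}\int|\phi(E+i\eta)|^2\,|\zeta(E+i\eta)|^{2R+2}\,dE . \tag{19}$$

It remains to find one energy at which $|\zeta|=e^{-\kappa}$. In the first case of (16), Eq. (18) is solved by
$$E=2\sqrt{M^2-m^2\cosh^2\kappa},\qquad\zeta=e^{-\kappa-i\theta},\qquad\theta=\arccos\Big(-\frac mM\cosh\kappa\Big).$$
In the second case it is solved by $E=0$ and $\zeta=-e^{-\kappa}$. By continuity in $E$, (19) gives $I_R\ge e^{-2\kappa R-o(R)}$. ∎

### C. Proof of Theorem 11(iii)

Here $c$ and $c'$ denote positive constants that depend only on $\alpha$ and $J_x$, and $R$ is large.

*Lower bound.* Restrict (19) to a closed interval of energies strictly inside the band $(2(M-m),2(M+m))$. At $\eta=0$ the roots of (18) are simple and have modulus one there. Hence $|\zeta|\ge e^{-c'\eta}$ for small $\eta$, and for large $\beta$,
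$$I_R\ge c\,\beta^{-3}e^{-2\beta(m+M)-c'R/\beta}.$$
At $\beta=\sqrt R$ this is $e^{-O(\sqrt R)}$.

*Upper bound for $\beta\le\sqrt R$.* Theorem 7 with $\mu=1$ gives
$$I_R\le c'R^2e^{-cR/\max(1,\beta)}. \tag{20}$$

*Upper bound for $\beta\ge\sqrt R$.* Let $|B|=r$. Let $A_1$ and $C_1$ consist of the $r$ sites of $A$ and of $C$ nearest to $B$, or all of them if there are fewer. Write $I_r^{\rm loc}$ for the supremum of $I(A_1:C_1|B)$. The chain rule and strong subadditivity give
$$I(A:C|B)\le I(A_1:C_1|B)+I(A:C\setminus C_1|BC_1)+I(A\setminus A_1:C|A_1B).$$
Therefore
$$I_r\le I_r^{\rm loc}+2I_{2r}. \tag{21}$$

To bound $I_r^{\rm loc}$, note that the $J_x$ part of $\mathsf H$ has spectrum $\pm2|J_x|$. All quasiparticle energies are therefore at least $\Delta_0=2(|J_x|-|\alpha|)$. This remains true while the middle bond of $B$ is turned off.

Let $\psi$ and $\psi_0$ be the ground states with and without that bond. A local perturbation along a uniformly gapped path is implemented by a unitary within distance $r'$ of the perturbation, up to an error $c'e^{-cr'/\log^2r'}$ [24]. So $\psi$ is within $c'e^{-cr^{2/3}}$ of $U_B\psi_0$ for some unitary $U_B$ on $B$. The state $U_B\psi_0$ has $I(A_1:C_1|B)=0$.

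Next we compare $\rho$ with $\psi$ on $A_1BC_1$. Odd observables vanish in both states. Even observables are polynomials in at most $6r$ Majoranas, and hence in at most $6r$ orthonormal quasiparticle modes. Each of these modes has thermal occupation at most $e^{-\beta\Delta_0}$.

The projector $P_0$ onto their joint vacuum therefore satisfies $\operatorname{Tr}\rho P_0\ge1-6re^{-\beta\Delta_0}$. It also satisfies $P_0OP_0=\langle\psi|O|\psi\rangle P_0$ for every such polynomial $O$. So the two marginals differ by at most $c'(re^{-\beta\Delta_0})^{1/2}$ in trace norm. Fannes' inequality on $3r$ qubits now gives
$$I_r^{\rm loc}\le c'r^2\big(e^{-c\beta}+e^{-cr^{2/3}}\big).$$

Iterate (21) from $r=R$ until $r$ first exceeds $\beta^2$, and bound the last term by Theorem 7. Absorbing polynomial factors into the exponentials,
$$I_R\le c'\big(e^{-c\beta}+e^{-cR^{2/3}}\big). \tag{22}$$

Both (20) and (22) are $e^{-\Omega(\sqrt R)}$. They fall below half of the lower bound unless $\beta/\sqrt R$ lies between two positive constants. ∎
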